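\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\scH}{\mathcal H}
\newcommand{\scP}{\mathcal P}
\newcommand{\scR}{\mathcal R}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{Example}{\begin{example}\rm}{\end{example}}
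\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}

\title{Harmonic maps with drift into closed nonpositively curved manifolds\\{\Large the Jost--Yau existence problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of a gradient estimate that is uniform in time, we determine which homotopy classes of maps $u:M\to N$ contain a solution of
\[
\tau(u)+du(V)=0 .
\]
Here $M$ is a closed Riemannian manifold, $V$ is any vector field on it, and $N$ is closed with nonpositive sectional curvature. The equation covers the Hermitian harmonic maps of Jost and Yau, as well as Weyl and affine harmonic maps. To each homotopy class we attach an explicit vector $v$ in a Euclidean space of dimension at most $\dim N$. If $v=0$, the heat flow converges to a solution from every initial map. If $v\neq0$, there is no solution, and the flow is asymptotic to a map that translates along geodesics with speed $|v|$. As applications, we characterize the compact complex manifolds on which the Eells--Sampson theorem holds for every Hermitian metric, and we prove compactness for perturbed harmonic map equations with a large drift.
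\end{abstract}

\section{Introduction}\label{sec:intro}
Let $(M,g)$ be a closed connected Riemannian manifold with a smooth vector field $V$. Let $N$ be a closed connected Riemannian manifold of nonpositive sectional curvature. Writing $\tau(u)$ for the tension field of a map $u:M\to N$, we consider the equation
\begin{equation}\label{eq}
\tau_V(u):=\tau(u)+du(V)=0
\end{equation}
and its heat flow
\begin{equation}\label{flow}
\partial_t u_t=\tau_V(u_t).
\end{equation}
A solution of \eqref{eq} is called a \emph{$V$-harmonic map}. Our subject is the solvability of \eqref{eq}, and the long-time behaviour of \eqref{flow}, in an arbitrary homotopy class.

For $V=0$, Eells and Sampson (1964, \cite{ES}) found a solution in every homotopy class, and Hartman (1967, \cite{Ha}) proved that the flow converges. Their arguments extend to gradient fields $V$, for which \eqref{flow} decreases a weighted energy. For general $V$ this monotonicity is lost.

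The nonvariational theory began with Jost and Yau (1993, \cite{JY}). They introduced Hermitian harmonic maps in order to extend rigidity theorems from K\"ahler to Hermitian manifolds, and these maps solve \eqref{eq} with $V$ a multiple of the Lee field. Their method gives a solution under either of two hypotheses. The first is that the homotopy class contains no map $u$ for which $u^*TN$ has a nonzero parallel section. The second is that $N$ is negatively curved and the class contains no map onto a closed geodesic. They also showed that existence can fail, with maps from a Hopf surface to a circle.

Hypotheses of the same kind appear in the later existence theorems of Jost and \c{S}im\c{s}ir (2009, \cite{JS}) for affine harmonic maps, of Kokarev (2009, \cite{Ko1}) for Weyl harmonic maps, and of Liu and Yang (2014, \cite{LY}) in Hermitian geometry. Chen et al.\ (2015, \cite{CJW}) placed these equations in the common framework \eqref{eq}.

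Two other lines of work bear on the excluded classes. Kappeler et al.\ (2003, \cite{KKS}) proved that the solutions in a homotopy class form a compact set when the first order term is small. For small drift, Kokarev also obtained existence whenever the space of harmonic maps in the class has nonzero Euler characteristic; see \cite[Section 2]{Ko1}. In a different direction, L\"ubke (1999, \cite{Lu}) gave a stability criterion for flat vector bundles over Hermitian manifolds, where the target is the symmetric space $GL_r(\bbC)/U(r)$. For a general closed target and a drift of arbitrary size, two questions have, to our knowledge, stayed open since \cite{JY}:
\begin{itemize}
\item Exactly which homotopy classes contain a $V$-harmonic map?
\item Does the gradient stay bounded along \eqref{flow} in every class, and what does the flow do when no solution exists?
\end{itemize}

We settle both. Let $\rho:\pi_1(M)\to\pi_1(N)$ be induced by the homotopy class, let $Z$ be the centralizer of its image, and let $A$ be the center of $Z$. The group $A$ is free abelian of rank at most $\dim N$. Each $a\in A$ defines a class $\chi_a\in H^1(M;\bbR)$, which records how far $\rho(\gamma)$ translates along the axis of $a$. The operator $\Delta+V$ defines a linear functional $\beta$ on $H^1(M;\bbR)$. Theorem \ref{thm:exist} states that
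\[
\text{the class contains a $V$-harmonic map}\iff \beta(\chi_a)=0\text{ for all }a\in A .
\]
The numbers $\beta(\chi_a)$ determine a vector $v\in A\otimes\bbR$. Theorem \ref{thm:flow} states that every solution of \eqref{flow} has bounded gradient and is asymptotic to a solution that translates with speed $|v|$. No smallness or analyticity is assumed.

In \cite{JY} the gradient is estimated by the distance that the flow has travelled, and the topological hypothesis is there to keep this distance bounded. That approach cannot reach the excluded classes, since in some of them the distance grows linearly. We compare the lifted solution with the \emph{nearest} $Z$-translate of a fixed map. The distance to this translate is at most linear in the gradient, by a width inequality from \cite{KKS} and Kokarev (2013, \cite{Ko2}), while the equation controls the square of the gradient. This yields the a priori estimate
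\[
\norm{du}_\infty\le C\big(1+\norm{\tau_V(u)}_\infty\big)
\]
for all maps in the class (Theorem \ref{thm:grad}). For $V=0$, energy estimates of this type are due to Kappeler et al.\ \cite{KKS} and to Chen and Jost (2004, \cite{CJ}).

The second step uses the symmetry of the flow under $Z$. Together with the gradient bound, it confines the lifted solution to a bounded neighbourhood of a flat on which $A$ acts as a lattice. Busemann functions, used for twisted harmonic maps by Labourie (1991, \cite{La}), then locate the solution along this flat up to a bounded error. Convergence follows by adapting Hartman's argument.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:flow} collects known facts about the flow. The vector $v$ is constructed in Section \ref{sec:obs}. The three main theorems are proved in Section \ref{sec:main}. Section \ref{sec:herm} applies them to complex manifolds, and Section \ref{sec:other} to Weyl, affine and perturbed harmonic maps. Two standard estimates are proved in the appendix.

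\section{Preliminaries}\label{sec:pre}
{\noindent\bf Maps and operators}

\smallskip
Maps and vector fields are smooth unless stated otherwise. We put $\Delta=\dv\nabla$ and $L=\Delta+V$, and $(e_i)$ denotes a local orthonormal frame on $M$. For a $C^2$ function $F$ on the target of $u$, the chain rule reads
\begin{equation}\label{chain}
L(F\circ u)=dF(\tau_V(u))+\sum_i\Hess F\big(du(e_i),du(e_i)\big).
\end{equation}
Since $N$ has nonpositive curvature, the Bochner formula of \cite{ES} gives
\begin{equation}\label{bochner}
\half\Delta|du|^2\ge|\nabla du|^2+\ip{\nabla\tau(u)}{du}-C_M|du|^2,
\end{equation}
where $C_M$ depends only on the Ricci curvature of $M$. We embed $N$ isometrically in some $\bbR^\nu$ and use this embedding to define $C^j$ norms. We write $d_\infty(u,u')=\max_M d_N(u,u')$. The letter $C$ denotes constants that may change from line to line.

\bigskip
{\noindent\bf The homotopy class and its centralizer}

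\smallskip
Let $\tilde M$ and $X$ be the universal covers of $M$ and $N$, with deck groups $\pi$ and $G$. The distance $d$ of $X$ is a convex function on $X\times X$, and $G$ is torsion free. We fix a point $x_0\in\tilde M$ and a finite generating set $S$ of $\pi$.

Throughout, $\scH$ is a homotopy class of maps $M\to N$, and $\rho:\pi\to G$ is a homomorphism induced by it. A map $\tilde u:\tilde M\to X$ is \emph{equivariant} if $\tilde u(\gamma x)=\rho(\gamma)\tilde u(x)$ for all $\gamma\in\pi$. Every map in $\scH$, and every solution of \eqref{flow} in $\scH$, has an equivariant lift, which we mark with a tilde. Set
\[
Z:=\{z\in G: z\rho(\gamma)=\rho(\gamma)z\text{ for all }\gamma\in\pi\},\qquad A:=\text{the center of }Z .
\]
If $\tilde u$ is equivariant and $z\in Z$, then $z\tilde u$ is equivariant. The pointwise distance between two equivariant maps is $\pi$-invariant, so it is a function on $M$.

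\bigskip
{\noindent\bf Invariant measure and asymptotic cycle}

\smallskip
By the maximum principle and the Fredholm alternative, there is a unique probability measure $\mu=\theta\,d\vol$, with $\theta$ smooth and positive, such that $\int Lf\,d\mu=0$ for all $f\in C^2(M)$. For smooth $k$, the equation $Lf=k$ has a smooth solution on $M$ exactly when $\int k\,d\mu=0$. The density satisfies $\dv(\nabla\theta-\theta V)=0$, so the Harnack inequality \cite[Theorem 8.20]{GT} gives
\begin{equation}\label{harnack}
\min_M\theta\ge c>0,\qquad c\text{ depending only on }(M,g)\text{ and a bound for }\norm{V}_\infty .
\end{equation}

We identify $H^1(M;\bbR)$ with $\Hom(\pi,\bbR)$. A function $f$ on $\tilde M$ has \emph{periods} $\xi\in H^1(M;\bbR)$ if $f(\gamma x)=f(x)+\xi(\gamma)$ for all $\gamma$. If $f$ is such a function of class $C^2$, then $Lf$ descends to $M$, and
\begin{equation}\label{beta}
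\beta(\xi):=\int_M Lf\,d\mu
\end{equation}
does not depend on the choice of $f$. The linear functional $\beta$ is the analogue for $L$ of the asymptotic cycle of Schwartzman (1957, \cite{Sc}). After adding a function on $M$ to a smooth $f$, we obtain a smooth function $f_\xi$ with periods $\xi$ and
\begin{equation}\label{corrector}
Lf_\xi\equiv\beta(\xi).
\end{equation}
If $\dv V=0$, then $\mu$ is the normalized volume, and $\beta([\alpha])=\int\alpha(V)\,d\mu$ for closed $1$-forms $\alpha$.

\bigskip
{\noindent\bf Isometries of $X$}

\smallskip
The translation length of $z\in G$ is $|z|:=\inf_{y}d(y,zy)$. Because $N$ is closed, the infimum is attained, on a closed convex set $\Min(z)$. We use three classical facts.
\begin{itemize}
\item[(F1)] If $z\neq1$, then $|z|>0$, and $\Min(z)$ splits isometrically as $Y\times\bbR$ with $z(y,t)=(y,t+|z|)$. The lines $t\mapsto(y,t)$ are the \emph{axes} of $z$. An element $a\in G$ that commutes with $z$ preserves $\Min(z)$ and acts on it by $a(y,t)=(a'y,t+s)$, where $a'$ is an isometry of $Y$ and $s\in\bbR$. See \cite[Theorem II.6.8]{BH}.
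\item[(F2)] (Flat torus theorem.) The abelian group $A$ is free of finite rank. It can be identified with a lattice in a Euclidean space $E=A\otimes\bbR$, in such a way that $|a|$ is the Euclidean norm of $a$. There is an isometric embedding $\iota:E\to X$ with $a\,\iota(e)=\iota(e+a)$ for all $a\in A$ and $e\in E$. See \cite[Theorem II.7.1 and Corollary II.7.6]{BH}. If $A$ is trivial, then $E=\{0\}$.
\item[(F3)] For a unit speed geodesic $c$, the Busemann function $y\mapsto\lim_{t\to\infty}(d(y,c(t))-t)$ is convex and of class $C^2$, with gradient of length one. The Busemann functions of asymptotic rays differ by a constant. See \cite{HI}.
\end{itemize}

\section{Properties of the Heat Flow}\label{sec:flow}
The facts in this section are known. They go back to \cite{ES,Ha} for $V=0$, and to \cite{JY} in the nonvariational case. We include short proofs of the forms we need.

\begin{proposition}\label{prop:global}
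For each $u_0\in\scH$, the flow \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$. If $\sup_t\norm{du_t}_\infty<\infty$, then every derivative of $u$ in space and time is bounded on $M\times[0,\infty)$.
\end{proposition}
\begin{proof}
In $\bbR^\nu$ the flow is the semilinear system $\partial_tu-Lu=-\mathrm{II}(u)(du,du)$, where $\mathrm{II}$ is the second fundamental form of $N$. It has a unique solution for a short time. A bound on $|du|$ bounds the right side, and then parabolic $L^p$ and Schauder estimates on time intervals of fixed length bound all derivatives. This gives the second assertion, and shows that the solution continues as long as $|du|$ is bounded. Substituting $\tau(u)=\partial_tu-du(V)$ in \eqref{bochner} gives $(\partial_t-L)|du|^2\le C|du|^2$. Hence $|du|$ is bounded on finite time intervals.
\end{proof}

\begin{proposition}\label{prop:speed}
Along \eqref{flow}, the quantity $\norm{\partial_tu_t}_\infty$ is nonincreasing. Suppose that $\psi$ solves \eqref{flow} on $M\times\bbR$ and that $\norm{\partial_t\psi_t}_\infty=\ell$ for all $t$. Then $\sigma:=\tau_V(\psi_0)$ is a parallel section of $\psi_0^*TN$, of length $\ell$, and $\psi_t=\exp_{\psi_0}(t\sigma)$.
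\end{proposition}
\begin{proof}
Write $\dot u=\partial_tu$ and $\scR\zeta:=\sum_iR^N(\zeta,du(e_i))du(e_i)$. The operator $\scR$ is symmetric and negative semidefinite. Differentiating \eqref{flow} in time gives
\begin{equation}\label{jacobi}
\nabla_t\dot u=\sum_i\nabla^2_{e_i,e_i}\dot u+\nabla_V\dot u+\scR\dot u ,
\end{equation}
and therefore
\begin{equation}\label{speed}
(\partial_t-L)\half|\dot u|^2=-|\nabla\dot u|^2+\ip{\scR\dot u}{\dot u}\le0 .
\end{equation}
The first assertion follows from the maximum principle.

The subsolution $|\dot\psi|^2$ attains its global maximum $\ell^2$ at every time, so it is constant by the strong maximum principle. Then \eqref{speed} gives $\nabla\dot\psi=0$ and $\ip{\scR\dot\psi}{\dot\psi}=0$. By semidefiniteness, $\scR\dot\psi=0$. Now \eqref{jacobi} gives $\nabla_t\dot\psi=0$, so each curve $t\mapsto\psi_t(x)$ is a geodesic.
\end{proof}

\begin{proposition}\label{prop:stab}(Stability)
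Let $u$ and $u'$ solve \eqref{flow} in $\scH$ for $t\ge t_0$.
\begin{itemize}
\item[(i)] For any equivariant lifts, $\max_Md(\tilde u_t,\tilde u'_t)$ is nonincreasing.
\item[(ii)] If $d_\infty(u_{t_0},u'_{t_0})$ is less than the injectivity radius of $N$, then $d_\infty(u_t,u'_t)\le d_\infty(u_{t_0},u'_{t_0})$ for all $t\ge t_0$.
\end{itemize}
\end{proposition}
\begin{proof}
The pair $(\tilde u,\tilde u')$ solves \eqref{flow} with target $X\times X$, on which $d^2$ is smooth and convex. By \eqref{chain}, $(\partial_t-L)\,d^2(\tilde u,\tilde u')\le0$ on $M$, and (i) follows. For (ii), lift the homotopy from $u_{t_0}$ to $u'_{t_0}$ along shortest geodesics. This gives equivariant lifts with $d(\tilde u_{t_0},\tilde u'_{t_0})=d_N(u_{t_0},u'_{t_0})$. Apply (i) and the inequality $d_N\le d$.
\end{proof}

\section{Centralizers and the Obstruction Vector}\label{sec:obs}
The first lemma says that displacement grows at least linearly away from an orbit of the centralizer. It is a form of the width inequality for graphs in \cite{KKS,Ko2}, and the cocompactness argument is the standard one for centralizers; see Ruane (2001, \cite{Ru}). This lemma will be applied twice, to two different finite sets.

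\begin{lemma}\label{lem:width}
Let $\Sigma\subset G$ be finite, let $Z_\Sigma$ be its centralizer in $G$, and put $D_\Sigma(y):=\sum_{s\in\Sigma}d(y,sy)$. Then $Z_\Sigma$ is finitely generated. Moreover, for each $y_0\in X$ there is a constant $C$ such that
\[
\min_{z\in Z_\Sigma}d(y,zy_0)\le C\big(1+D_\Sigma(y)\big)\qquad\text{for all }y\in X.
\]
\end{lemma}
\begin{proof}
The function $D=D_\Sigma$ is convex and $Z_\Sigma$-invariant. Choose a compact set $B\subset X$ with $GB=X$, and let $r\ge0$. If $\gamma\in G$ and $\gamma B$ meets $\{D\le r\}$, then each element $\gamma^{-1}s\gamma$ with $s\in\Sigma$ moves some point of $B$ by at most $r$. Only finitely many elements of $G$ do so. Hence the tuple $(\gamma^{-1}s\gamma)_{s\in\Sigma}$ takes finitely many values. Two elements $\gamma,\gamma'$ give the same tuple exactly when $\gamma'\gamma^{-1}\in Z_\Sigma$. It follows that $\{D\le r\}$ is covered by the $Z_\Sigma$-translates of one compact set.

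In particular, $Z_\Sigma$ acts properly and cocompactly on the nonempty closed convex set $W:=\{D\le D(y_0)\}$. By the \v{S}varc--Milnor lemma, $Z_\Sigma$ is finitely generated. Also, there is $R>0$ such that every point of $\{D\le D(y_0)+1\}$ lies within distance $R$ of the orbit $Z_\Sigma y_0$, and this orbit is contained in $W$.

Given $y\in X$, let $y'$ be its nearest point in $W$, and put $t=d(y,y')$. Suppose $t>R+1$, and let $y''$ be the point of the segment $[y',y]$ at distance $R+1$ from $y'$. Then $d(y'',W)=R+1$, so $D(y'')>D(y_0)+1\ge D(y')+1$. Convexity gives
\[
D(y)-D(y')\ge\frac{t}{R+1}\big(D(y'')-D(y')\big)>\frac t{R+1}.
\]
Thus $t\le(R+1)(1+D(y))$ in all cases. Finally, $d(y,Z_\Sigma y_0)\le t+R$.
\end{proof}

For commuting elements $a,z\in G$, define
\begin{equation}\label{pairing}
\ip{a}{z}:=\half\big(|az|^2-|a|^2-|z|^2\big).
\end{equation}
This expression is symmetric. By (F2), on $A$ it agrees with the inner product of $E$.

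\begin{lemma}\label{lem:bus}
For each $z\in G$ there is a concave $C^2$ function $b_z$ on $X$, with $|\nabla b_z|=|z|$, such that
\begin{equation}\label{shift}
b_z(ay)=b_z(y)+\ip{a}{z}\qquad\text{for all $y\in X$ and all $a\in G$ commuting with $z$.}
\end{equation}
In particular, $a\mapsto\ip{a}{z}$ is a homomorphism on the centralizer of $z$.
\end{lemma}
\begin{proof}
For $z=1$, take $b_z=0$. Otherwise let $c$ be an axis of $z$, and set
\[
b_z(y):=|z|\lim_{t\to\infty}\big(t-d(y,c(t))\big).
\]
Concavity, regularity and the length of the gradient come from (F3). Let $a$ commute with $z$, and write $a(y,t)=(a'y,t+s)$ on $\Min(z)$ as in (F1). Since $a$ maps $c$ to an asymptotic geodesic, $b_z\circ a-b_z$ is constant. On $\Min(z)$ we have $b_z(y,t)=|z|t$, so this constant is $s|z|$.

The nearest point projection onto $\Min(z)$ does not increase distances, and it commutes with $a$ and with $az$. Hence their translation lengths can be computed on $\Min(z)$. Writing $|a'|$ for the translation length of $a'$ on $Y$, we get
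\[
|a|^2=|a'|^2+s^2,\qquad|az|^2=|a'|^2+(s+|z|)^2 .
\]
Therefore $\ip{a}{z}=s|z|$.
\end{proof}

By Lemma \ref{lem:bus} and the symmetry of \eqref{pairing}, the expression $\ip{\rho(\gamma)}{z}$ is additive in $\gamma\in\pi$ and in $z\in Z$. This justifies the next definition.

\begin{definition}\label{def:v}
For $z\in Z$, define $\chi_z\in H^1(M;\bbR)$ and $w(z)\in\bbR$ by
\[
\chi_z(\gamma):=\ip{\rho(\gamma)}{z},\qquad w(z):=\beta(\chi_z).
\]
Then $w:Z\to\bbR$ is a homomorphism. The \emph{obstruction vector} of $\scH$ is the unique $v\in E$ such that
\[
\ip{v}{a}=w(a)\qquad\text{for all }a\in A .
\]
\end{definition}

\begin{Remark}
If $a_1,\dots,a_r$ is a basis of $A$, then $r\le\dim N$, and $v=0$ means $\beta(\chi_{a_1})=\dots=\beta(\chi_{a_r})=0$. By \eqref{beta} and \eqref{corrector}, this says that the linear equation $Lf=0$ has a solution on $\tilde M$ with periods $\chi_{a_i}$, for each $i$.
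\end{Remark}

\begin{proposition}\label{prop:bus}
Let $z\in Z$.
\begin{itemize}
\item[(i)] Every $u\in\scH$ satisfies $w(z)\le|z|\int_M|\tau_V(u)|\,d\mu$.
\item[(ii)] If $u$ solves \eqref{flow} in $\scH$, then there is a constant $C$ such that $b_z(\tilde u_t(x_0))\ge tw(z)-C$ for all $t\ge0$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{shift}, the function $b_z\circ\tilde u$ has periods $\chi_z$. Since $b_z$ is concave, \eqref{chain} gives
\begin{equation}\label{super}
L(b_z\circ\tilde u)\le db_z(\tau_V(\tilde u)).
\end{equation}
Integrating against $\mu$ proves (i). For (ii), consider
\[
k:=b_z\circ\tilde u_t-f_{\chi_z}-tw(z).
\]
It has zero periods, so it is a function on $M\times[0,\infty)$. By \eqref{super} and \eqref{corrector}, $(\partial_t-L)k\ge0$. Hence $k(\cdot,t)\ge\min_Mk(\cdot,0)$, and we evaluate at $x_0$.
\end{proof}

\section{$V$-harmonic Maps in an Arbitrary Homotopy Class}\label{sec:main}
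\subsection{A priori estimate of $du$}
\begin{theorem}\label{thm:grad}
For every $\Lambda\ge0$ there is a constant $C$, depending only on $M$, $N$, $\scH$ and $\Lambda$, such that
\[
\norm{du}_\infty\le C\big(1+\norm{\tau(u)+du(V)}_\infty\big)
\]
for all $u\in\scH$ and all vector fields $V$ with $\norm{V}_\infty\le\Lambda$.
\end{theorem}
\begin{proof}
Fix once and for all a map $h\in\scH$ and an equivariant lift $\tilde h$. Put
\[
\lambda:=\norm{du}_\infty,\qquad K:=\norm{\tau_V(u)}_\infty .
\]
All constants in this proof depend only on $M$, $N$, $\scH$ and $\Lambda$.

The lift $\tilde u$ is $\lambda$-Lipschitz and equivariant, so
\[
D_{\rho(S)}(\tilde u(x_0))\le\sum_{s\in S}d\big(\tilde u(x_0),\tilde u(sx_0)\big)\le C\lambda .
\]
The centralizer of $\rho(S)$ is $Z$. Lemma \ref{lem:width}, with $y_0=\tilde h(x_0)$, gives $z\in Z$ such that $d(\tilde u(x_0),z\tilde h(x_0))\le C(1+\lambda)$. The function $\delta:=d(\tilde u,z\tilde h)$ descends to $M$, and it is Lipschitz with constant $\lambda+\norm{dh}_\infty$. Hence
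\begin{equation}\label{delta}
\max_M\delta\le C(1+\lambda).
\end{equation}

Apply \eqref{chain} to the map $(\tilde u,z\tilde h)$ and the function $\half d^2$. Since $z$ is an isometry, Lemma \ref{lem:hess} gives
\[
L\Big(\half\delta^2\Big)\ge\half|du|^2-|dh|^2-\delta\big(K+|\tau_V(h)|\big).
\]
Here $|\tau_V(h)|\le|\tau(h)|+\Lambda|dh|\le C$. The left side integrates to zero against $\mu$. Using \eqref{harnack} and \eqref{delta}, we obtain
\begin{equation}\label{energy}
\int_M|du|^2\,d\vol\le C(1+K)(1+\lambda).
\end{equation}
Since $|\tau(u)|\le\Lambda|du|+K$, Lemma \ref{lem:moser} applies. Together with \eqref{energy} it yields
\[
\lambda^2\le C(1+K)(1+\lambda)+C(1+K)^2 .
\]
This quadratic inequality implies $\lambda\le C(1+K)$.
\end{proof}

\begin{Remark}
The term $du(V)$ cannot be replaced by a general linear expression in $du$. The null-homotopic loops $u(x)=Re^{ix}$ in a flat torus $\bbC/\bbZ[i]$ satisfy $\tau(u)=i\,du(\partial_x)$ and $|du|=R$ for every $R>0$.

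Compactness of $N$ cannot be replaced by completeness either, even for $V=0$. The function $F(y)=1+\sqrt{1+|y|^2}-y_1$ is positive and convex on $\bbR^2$. The warped product $\bbR^2\times_FS^1$ is therefore complete and nonpositively curved \cite{BO}. The loop $u(x)=(y,x)$ has $|du|=F(y)$ and $|\tau(u)|=F(y)|\nabla F(y)|$. For $y=(R^3,R^2)$ and $R\to\infty$, we get $|du|\sim R/2$, while $|\tau(u)|\to1/2$.
\end{Remark}

\subsection{Long-time behaviour of the flow}
\begin{theorem}\label{thm:flow}
Let $v$ be the obstruction vector of $\scH$, and let $u$ solve \eqref{flow} with $u_0\in\scH$. Then $\sup_t\norm{du_t}_\infty<\infty$, and there is a map $\psi_0\in\scH$ with the following properties.
\begin{itemize}
\item[(i)] The section $\sigma:=\tau_V(\psi_0)$ of $\psi_0^*TN$ is parallel, and $|\sigma|=|v|$.
\item[(ii)] The maps $\psi_t:=\exp_{\psi_0}(t\sigma)$ solve \eqref{flow} for all $t\in\bbR$.
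\item[(iii)] For every $j$, we have $\norm{u_t-\psi_t}_{C^j(M)}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The main step is to locate the lifted solution up to a bounded error.

\begin{lemma}\label{lem:dev}
Every solution $u$ of \eqref{flow} in $\scH$ satisfies
\[
\sup_{t\ge0}\norm{du_t}_\infty<\infty\qquad\text{and}\qquad\sup_{t\ge0}d\big(\tilde u_t(x_0),\iota(tv)\big)<\infty .
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:speed}, $\norm{\tau_V(u_t)}_\infty\le\norm{\tau_V(u_0)}_\infty$. The gradient bound therefore follows from Theorem \ref{thm:grad}.

By Lemma \ref{lem:width}, the group $Z$ has a finite generating set $S'$. Put $\Sigma:=\rho(S)\cup S'$. An element of $G$ commutes with $\Sigma$ exactly when it lies in $Z$ and commutes with $Z$. Thus $Z_\Sigma=A$.

Write $y_t:=\tilde u_t(x_0)$. For $s\in S$, the displacement $d(y_t,\rho(s)y_t)$ is bounded in $t$ by the gradient bound. For $z\in S'$, both $\tilde u$ and $z\tilde u$ are equivariant solutions, so Proposition \ref{prop:stab}(i) gives
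\[
d(y_t,zy_t)\le\max_Md(\tilde u_0,z\tilde u_0).
\]
Hence $D_\Sigma(y_t)$ is bounded. Lemma \ref{lem:width}, with base point $\iota(0)$, now provides elements $a_t\in A$ such that
\begin{equation}\label{nearflat}
d\big(y_t,\iota(a_t)\big)\le C\qquad\text{for all }t\ge0 .
\end{equation}

Fix $a\in A$. We use in turn \eqref{shift}, then \eqref{nearflat} with $|\nabla b_a|=|a|$, and then Proposition \ref{prop:bus}(ii):
\[
b_a(\iota(0))+\ip{a_t}{a}=b_a(\iota(a_t))\ge b_a(y_t)-C|a|\ge t\ip{v}{a}-C_a .
\]
So $\ip{a_t-tv}{a}$ is bounded below in $t$, for each $a\in A$. Letting $a$ run through a basis of $A$ and the negatives of its elements, we find that $|a_t-tv|$ is bounded. With \eqref{nearflat}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Lemma \ref{lem:dev} and Proposition \ref{prop:global}, all derivatives of $u$ are bounded. By Proposition \ref{prop:speed}, the limit $\ell:=\lim_{t\to\infty}\norm{\partial_tu_t}_\infty$ exists.

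Choose $t_k\to\infty$ such that $u_{t_k+t}$ converges to some $\phi_t$, smoothly on compact subsets of $M\times\bbR$. Then $\phi$ solves \eqref{flow} in $\scH$ for all $t\in\bbR$. All its derivatives are bounded on $M\times\bbR$, and $\norm{\partial_t\phi_t}_\infty=\ell$ for all $t$. After passing to a subsequence, $\phi_{t-t_k}$ converges in the same sense to some $\psi_t$, which inherits these properties. Proposition \ref{prop:speed} gives (ii), and shows that $\sigma$ is parallel with $|\sigma|=\ell$.

Lemma \ref{lem:dev} also applies to $\psi$. The geodesic $t\mapsto\tilde\psi_t(x_0)$ of $X$ has speed $\ell$, and for $t\ge0$ it stays at bounded distance from the geodesic $t\mapsto\iota(tv)$. Hence $\ell=|v|$, which completes (i).

For large $k$ and all $t\ge t_k$, two applications of Proposition \ref{prop:stab}(ii) give
\[
d_\infty(u_t,\psi_t)\le d_\infty(u_t,\phi_{t-t_k})+d_\infty(\phi_{t-t_k},\psi_t)\le d_\infty(u_{t_k},\phi_0)+d_\infty(\phi_{-t_k},\psi_0).
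\]
The right side tends to zero as $k\to\infty$. Thus $d_\infty(u_t,\psi_t)\to0$ as $t\to\infty$. Since $u$ and $\psi$ have bounded derivatives of every order, interpolation gives (iii).
\end{proof}

\subsection{Existence and nonexistence}
\begin{theorem}\label{thm:exist}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The class $\scH$ contains a $V$-harmonic map.
\item[(ii)] $\beta(\chi_z)=0$ for all $z\in Z$.
\item[(iii)] $\beta(\chi_a)=0$ for all $a\in A$; that is, $v=0$.
\item[(iv)] For every $u_0\in\scH$, the flow \eqref{flow} converges smoothly to a $V$-harmonic map.
\end{itemize}
Whether or not they hold, for every $p\in[1,\infty]$ we have
\begin{equation}\label{minmax}
\min_{u\in\scH}\norm{\tau_V(u)}_{L^p(\mu)}=\sup_{z\in Z\setminus\{1\}}\frac{\beta(\chi_z)}{|z|}=|v|,
\end{equation}
where the supremum is read as $0$ if $Z$ is trivial.
\end{theorem}
\begin{proof}
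If (i) holds, Proposition \ref{prop:bus}(i) gives $w(z)\le0$ for all $z\in Z$. Since $w(z^{-1})=-w(z)$, condition (ii) follows. Clearly (ii) implies (iii). If (iii) holds, then $\sigma=0$ in Theorem \ref{thm:flow}, so $\psi_t=\psi_0$ is $V$-harmonic and (iv) holds. Finally, (iv) implies (i).

The supremum in \eqref{minmax} is nonnegative. It is at least $|v|$, because $w(a)=\ip{v}{a}$ on $A$ and lattice directions are dense in $E$. By Proposition \ref{prop:bus}(i), it is at most $\norm{\tau_V(u)}_{L^p(\mu)}$ for every $u\in\scH$. For the map $\psi_0$ of Theorem \ref{thm:flow}, this norm equals $|v|$.
\end{proof}

\begin{corollary}\label{cor:allV}
The class $\scH$ contains a $V$-harmonic map for every $V$ if and only if $\chi_a=0$ for all $a\in A$. This holds if $Z$ has trivial center. It also holds if $\rho(\pi)$ has finite abelianization, and so for every class when $b_1(M)=0$.
\end{corollary}
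\begin{proof}
Sufficiency follows from Theorem \ref{thm:exist}. If $\chi_a\neq0$, let $\alpha$ be its harmonic representative, and let $V$ be the vector field dual to $\alpha$. Then $\dv V=0$ and $\beta(\chi_a)=\int|\alpha|^2d\mu>0$, so there is no solution. The last assertion holds because $\chi_a$ factors through $\rho(\pi)$.
\end{proof}

\begin{Remark}
The parallel section hypothesis of Jost and Yau forces $Z$ itself to be trivial. Indeed, let $h\in\scH$ be harmonic and let $z\in Z\setminus\{1\}$. By \cite{Ha,SY}, the geodesic homotopy from $\tilde h$ to $z\tilde h$ has a parallel variation field, and this field is nonzero.

The space of harmonic maps in $\scH$ is compact and aspherical, with fundamental group $Z$; see \cite{SY,Ko2}. If its Euler characteristic is nonzero, then $Z$ has trivial center by Gottlieb's theorem \cite{Go}. So Corollary \ref{cor:allV} also contains Kokarev's existence result for small drift, now for drift of any size.
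\end{Remark}

The criterion involves the metric of $N$ through the pairing \eqref{pairing}. This dependence cannot be avoided.

\begin{Example}[Dependence on the target metric]
Let $M=\bbH^2/\pi$ be a closed oriented hyperbolic surface, and let $V$ be dual to a nonzero harmonic $1$-form, so that $\beta\neq0$. For $\eta\in\Hom(\pi,\bbR)$, let $G=\pi\times\bbZ$ act on $\bbH^2\times\bbR$ by
\[
(\gamma,k)(y,t)=(\gamma y,\,t+\eta(\gamma)+k).
\]
The quotients $N_\eta$ are locally symmetric metrics on the single manifold $M\times S^1$. Take $\rho(\gamma)=(\gamma,0)$. Then $Z=A\cong\bbZ$, and its generator $a=(1,1)$ has $\chi_a=\eta$. Thus this fixed homotopy class contains a $V$-harmonic map into $N_\eta$ exactly when $\eta$ lies in the hyperplane $\ker\beta$.
\end{Example}

\section{Application to Hermitian Harmonic Maps}\label{sec:herm}
Let $M$ be a compact connected complex manifold of complex dimension $n\ge2$. Let $\omega$ be the fundamental form of a Hermitian metric $g$ on $M$. Following \cite{JY}, a map $u:M\to N$ is \emph{Hermitian harmonic} if, in local coordinates,
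\[
g^{j\bar k}\left(\frac{\partial^2u^l}{\partial z^j\partial\bar z^k}+\Gamma^l_{pq}(u)\frac{\partial u^p}{\partial z^j}\frac{\partial u^q}{\partial\bar z^k}\right)=0 .
\]
Put $d^c=i(\bar\partial-\partial)$. The equation is \eqref{eq} for the operator $L=\Delta+V$ defined by
\[
(Lf)\,\omega^n=n\,dd^cf\wedge\omega^{n-1}.
\]
Its solutions do not change under a conformal change of $\omega$. By Gauduchon (1977, \cite{Ga}), each conformal class contains a metric with $dd^c\omega^{n-1}=0$, called a Gauduchon metric. For such a metric, $\mu$ is proportional to $\omega^n$. Hence $\beta(\xi)$ is a positive multiple of
\[
\deg_\omega(\xi):=\int_Mdd^cf\wedge\omega^{n-1},
\]
where $f$ is any smooth function on $\tilde M$ with periods $\xi$. Note that $d^cf$ descends to $M$, so $dd^cf$ is an exact real $(1,1)$-form on $M$.

Let $\scP\subset H^1(M;\bbR)$ be the subspace of classes $\xi$ for which $f$ can be chosen with $dd^cf=0$. These are the classes of real parts of closed holomorphic $1$-forms.

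\begin{theorem}\label{thm:herm}
Let $N$ be closed with nonpositive sectional curvature, and let $\scH$ be a homotopy class of maps $M\to N$.
\begin{itemize}
\item[(i)] For a Gauduchon metric $\omega$, the class $\scH$ contains a Hermitian harmonic map if and only if $\deg_\omega(\chi_a)=0$ for all $a\in A$.
\item[(ii)] The class $\scH$ contains a Hermitian harmonic map for every Hermitian metric if and only if $\chi_a\in\scP$ for all $a\in A$.
\item[(iii)] If $n=2$, then existence for one Hermitian metric implies existence for all of them.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Theorem \ref{thm:exist}. Classes in $\scP$ have degree zero for every Gauduchon metric, which gives sufficiency in (ii).

For necessity, suppose that $\xi$ has degree zero for every Gauduchon metric, and fix one such metric $\omega$. The operator $P=dd^c$, from real functions on $M$ to real $(1,1)$-forms, has injective symbol. So $P^*P$ is elliptic, and its range contains the range of $P^*$. After subtracting a function on $M$, we may therefore choose $f$ with periods $\xi$ such that $\Theta:=dd^cf$ satisfies $P^*\Theta=0$. This means $dd^c{*\Theta}=0$.

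For small $\varepsilon>0$, the real $(n-1,n-1)$-form $\omega^{n-1}+\varepsilon\,{*\Theta}$ is positive and $dd^c$-closed. By Michelsohn (1982, \cite{Mi}), every positive $(n-1,n-1)$-form is the $(n-1)$-th power of a Hermitian form. So this form equals $\omega_\varepsilon^{n-1}$ for a Gauduchon metric $\omega_\varepsilon$. Then
\[
0=\deg_{\omega_\varepsilon}(\xi)-\deg_\omega(\xi)=\varepsilon\int_M\Theta\wedge*\Theta .
\]
Thus $\Theta=0$ and $\xi\in\scP$. Taking $\xi=\chi_a$ proves (ii).

For (iii), let $n=2$ and suppose that $\beta(\xi)=0$ for some metric $\omega$. By \eqref{corrector}, the form $\Theta=dd^cf_\xi$ satisfies $\Theta\wedge\omega=0$. A primitive real $(1,1)$-form on a surface is anti-self-dual. Since $\Theta$ is exact,
\[
\int_M\Theta\wedge*\Theta=-\int_M\Theta\wedge\Theta=0 .
\]
Hence $\xi\in\scP$, and (ii) applies.
\end{proof}

We can now say exactly when the Eells--Sampson theorem carries over to Hermitian geometry without any exception.

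\begin{corollary}\label{cor:ES}
For a compact connected complex manifold $M$ of dimension at least two, the following are equivalent.
\begin{itemize}
\item[(i)] For every Hermitian metric on $M$, every map from $M$ to a closed nonpositively curved manifold is homotopic to a Hermitian harmonic map.
\item[(ii)] Every class in $H^1(M;\bbR)$ contains the real part of a closed holomorphic $1$-form.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{thm:herm}(ii) shows that (ii) implies (i). Conversely, take $N=\bbR/\bbZ$ and any $\rho\in\Hom(\pi,\bbZ)$. Then $A=\bbZ$, and its generator $a$ has $\chi_a=\rho$. So (i) forces $\scP$ to contain all integral classes, and these span $H^1(M;\bbR)$.
\end{proof}

\begin{Example}[The $\partial\bar\partial$-lemma]
If $M$ satisfies the $\partial\bar\partial$-lemma, then the exact form $dd^cf$ equals $dd^c\varphi$ for a real function $\varphi$ on $M$. Hence $\scP=H^1(M;\bbR)$, and Corollary \ref{cor:ES} applies. This covers arbitrary Hermitian metrics on K\"ahler and Moishezon manifolds.
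\end{Example}

\begin{Example}[Strongly Gauduchon metrics]
Suppose that $\partial\omega^{n-1}=\bar\partial\Psi$ for some form $\Psi$ on $M$. These are the strongly Gauduchon metrics of Popovici (2013, \cite{Po}). The form $\bar\partial f$ descends to $M$ and is $\bar\partial$-closed, so Stokes' theorem gives
\[
\deg_\omega(\xi)=2i\int_M\bar\partial f\wedge\partial\omega^{n-1}=2i\int_M\bar\partial f\wedge\bar\partial\Psi=0 .
\]
For such a metric, every homotopy class contains a Hermitian harmonic map.
\end{Example}

\begin{Example}[Hopf surfaces]
A Hopf surface has $b_1=1$ and carries no nonzero holomorphic $1$-form, so $\scP=0$. By Theorem \ref{thm:herm}, a homotopically nontrivial map to a circle has no Hermitian harmonic representative, whatever the metric. This is the example of \cite{JY}. By Theorem \ref{thm:flow}, the flow in such a class is asymptotic to a uniform rotation.
\end{Example}

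\section{Application to Other Nonvariational Equations}\label{sec:other}
\subsection{Weyl and affine harmonic maps}
\begin{Example}[Weyl harmonic maps]
Let $m=\dim M\ge3$, and let $\nabla^W$ be a Weyl connection with $\nabla^Wg=\vartheta\otimes g$. Choose $g$ in its conformal class so that $\vartheta$ is coclosed. The Weyl harmonic map equation is \eqref{eq} with $V=-\frac{m-2}{2}\vartheta^\sharp$; see \cite{Ko1} for both facts. Since $\dv V=0$, Theorem \ref{thm:exist} shows that $\scH$ contains a Weyl harmonic map if and only if $\vartheta$ is $L^2$-orthogonal to the harmonic representative of $\chi_a$ for every $a\in A$.
\end{Example}

\begin{Example}[Affine harmonic maps]
Let $M$ be a closed affine manifold with a Riemannian metric $g$. The affine harmonic maps of \cite{JS} solve \eqref{eq} for the operator $L=g^{ij}\partial_i\partial_j$, written in affine coordinates. So $\scH$ contains an affine harmonic map if and only if each class $\chi_a$ with $a\in A$ contains a closed $1$-form $\alpha$ with $g^{ij}\partial_i\alpha_j=0$.
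\end{Example}

\subsection{Perturbed harmonic map equations}
The constant in Theorem \ref{thm:grad} depends on $V$ only through its supremum norm. The drift may therefore depend on the unknown map. This gives compactness in the setting of \cite{KKS} with no smallness assumption.

\begin{corollary}
Let $\mathsf V(x,y)\in T_xM$ and $\mathsf F(x,y)\in T_yN$ depend smoothly on $(x,y)\in M\times N$. Then the set of $u\in\scH$ that solve
\[
\tau(u)+du\big(\mathsf V(x,u)\big)+\mathsf F(x,u)=0
\]
is compact in $C^\infty(M,N)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:grad} with $V(x)=\mathsf V(x,u(x))$ and $\Lambda=\max|\mathsf V|$. This gives $\norm{du}_\infty\le C(1+\max|\mathsf F|)$ for every solution in $\scH$. Elliptic $L^p$ and Schauder estimates then bound all derivatives. Both the equation and the homotopy class are preserved under smooth limits.
\end{proof}

\appendix
\section{Appendix}
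The first lemma is due to Schoen and Yau (1979, \cite{SY}).

\begin{lemma}\label{lem:hess}
Let $Q=\half d^2$ on $X\times X$. For $\zeta=(\zeta_0,\zeta_1)\in T_{y_0}X\times T_{y_1}X$,
\[
|dQ(\zeta)|\le d(y_0,y_1)\big(|\zeta_0|+|\zeta_1|\big),\qquad\Hess Q(\zeta,\zeta)\ge\half|\zeta_0|^2-|\zeta_1|^2 .
\]
\end{lemma}
\begin{proof}
Let $c_s:[0,1]\to X$ be the geodesic from $\exp(s\zeta_0)$ to $\exp(s\zeta_1)$, and let $J=\partial_sc_s|_{s=0}$. Along this variation, $Q=\half\int_0^1|\dot c_s|^2$. The first variation formula gives the first inequality. The endpoints move along geodesics, so the second variation formula has no boundary terms:
\[
\Hess Q(\zeta,\zeta)=\int_0^1\big(|J'|^2-\ip{R(J,\dot c_0)\dot c_0}{J}\big)\ge\Big(\int_0^1|J'|\Big)^2\ge\big(|\zeta_0|-|\zeta_1|\big)^2 .
\]
The last expression is at least $\half|\zeta_0|^2-|\zeta_1|^2$.
\end{proof}

\begin{lemma}\label{lem:moser}
Suppose that $u:M\to N$ satisfies $|\tau(u)|\le\Lambda|du|+K$ for constants $\Lambda,K\ge0$. Then
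\[
\norm{du}_\infty^2\le C\Big(\int_M|du|^2\,d\vol+(1+K)^2\Big),
\]
where $C$ depends only on $M$ and $\Lambda$.
\end{lemma}
\begin{proof}
We use Moser iteration, with all integrals taken against $d\vol$. The smooth positive function $q:=(|du|^2+(1+K)^2)^{1/2}$ satisfies
\[
|du|\le q,\qquad|\nabla q|\le|\nabla du|,\qquad|\tau(u)|\le(\Lambda+1)q .
\]
Let $p\ge2$ and $I:=\int q^{p-2}|\nabla q|^2$. Multiply \eqref{bochner} by $q^{p-2}$ and integrate by parts, both on the left side and in the term containing $\nabla\tau(u)$. This gives
\[
(p-2)I+\int q^{p-2}|\nabla du|^2\le\int q^{p-2}|\tau(u)|^2+(p-2)\int q^{p-3}|\tau(u)|\,|du|\,|\nabla q|+C_M\int q^p .
\]
The left side is at least $(p-1)I$. By Young's inequality, the right side is at most $\frac{p-2}2I+Cp\int q^p$. Hence $I\le C\int q^p$, that is,
\[
\int|\nabla q^{p/2}|^2\le Cp^2\int q^p .
\]
The Sobolev inequality on $M$ now gives $\kappa>1$ such that $\norm{q}_{L^{\kappa p}}\le(Cp^2)^{1/p}\norm{q}_{L^p}$ for all $p\ge2$. Iterating over $p=2\kappa^j$, $j\ge0$, yields $\norm{q}_\infty\le C\norm{q}_{L^2}$.
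\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} R. L. Bishop and B. O'Neill. Manifolds of negative curvature. \emph{Trans. Amer. Math. Soc.} 145 (1969), 1--49.
\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{CJW} Q. Chen, J. Jost and G. Wang. A maximum principle for generalizations of harmonic maps in Hermitian, affine, Weyl, and Finsler geometry. \emph{J. Geom. Anal.} 25 (2015), 2407--2426.
\bibitem{CJ} W. Chen and J. Jost. Maps with prescribed tension fields. \emph{Comm. Anal. Geom.} 12 (2004), 93--109.
\bibitem{ES} J. Eells and J. H. Sampson. Harmonic mappings of Riemannian manifolds. \emph{Amer. J. Math.} 86 (1964), 109--160.
\bibitem{Ga} P. Gauduchon. Le th\'eor\`eme de l'excentricit\'e nulle. \emph{C. R. Acad. Sci. Paris} 285 (1977), 387--390.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. 2nd ed., Springer, 1983.
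\bibitem{Go} D. H. Gottlieb. A certain subgroup of the fundamental group. \emph{Amer. J. Math.} 87 (1965), 840--856.
\bibitem{Ha} P. Hartman. On homotopic harmonic maps. \emph{Canad. J. Math.} 19 (1967), 673--687.
\bibitem{HI} E. Heintze and H.-C. Im Hof. Geometry of horospheres. \emph{J. Differential Geom.} 12 (1977), 481--491.
\bibitem{JS} J. Jost and F. M. \c{S}im\c{s}ir. Affine harmonic maps. \emph{Analysis} 29 (2009), 185--197.
\bibitem{JY} J. Jost and S.-T. Yau. A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry. \emph{Acta Math.} 170 (1993), 221--254.
\bibitem{KKS} T. Kappeler, S. Kuksin and V. Schroeder. Perturbations of the harmonic map equation. \emph{Commun. Contemp. Math.} 5 (2003), 629--669.
\bibitem{Ko1} G. Kokarev. On pseudo-harmonic maps in conformal geometry. \emph{Proc. Lond. Math. Soc.} 99 (2009), 168--194.
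\bibitem{Ko2} G. Kokarev. On geodesic homotopies of controlled width and conjugacies in isometry groups. \emph{Groups Geom. Dyn.} 7 (2013), 911--929.
\bibitem{La} F. Labourie. Existence d'applications harmoniques tordues \`a valeurs dans les vari\'et\'es \`a courbure n\'egative. \emph{Proc. Amer. Math. Soc.} 111 (1991), 877--882.
\bibitem{LY} K. Liu and X. Yang. Hermitian harmonic maps and non-degenerate curvatures. \emph{Math. Res. Lett.} 21 (2014), 831--862.
\bibitem{Lu} M. L\"ubke. Einstein metrics and stability for flat connections on compact Hermitian manifolds, and a correspondence with Higgs operators in the surface case. \emph{Doc. Math.} 4 (1999), 487--512.
\bibitem{Mi} M. L. Michelsohn. On the existence of special metrics in complex geometry. \emph{Acta Math.} 149 (1982), 261--295.
\bibitem{Po} D. Popovici. Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics. \emph{Invent. Math.} 194 (2013), 515--534.
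\bibitem{Ru} K. Ruane. Dynamics of the action of a CAT(0) group on the boundary. \emph{Geom. Dedicata} 84 (2001), 81--99.
\bibitem{SY} R. Schoen and S.-T. Yau. Compact group actions and the topology of manifolds with non-positive curvature. \emph{Topology} 18 (1979), 361--380.
\bibitem{Sc} S. Schwartzman. Asymptotic cycles. \emph{Ann. of Math.} 66 (1957), 270--284.
\end{thebibliography}

\end{document}
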